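# Near-optimal decomposition of non-Markovian dynamics in open quantum systems

Claude

*Autonomous unpublished manuscript*

## Abstract

In this work, we give a procedure that splits an exact propagator into a Markovian part and a remainder that is provably close to the smallest possible. It is a single semidefinite program, and it applies at any coupling strength. Its error exceeds the distance to the set of all Markovian dynamics by at most an explicit factor. For harmonic baths with coupling strength $\xi$, we determine this distance to leading order and show that the error of every Lindblad equation is at least of order $\xi$. We also prove that, apart from pure dephasing, the exact generator has a negative decay rate at all but isolated times, at every coupling strength. Deleting these rates, as an earlier decomposition does, leaves a remainder of order one as $\xi\to0$, whereas ours vanishes.

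## I. Introduction

Charge and excitation energy transfer in condensed phases is generally non-Markovian. To say what memory does to such a process, one needs a memoryless process for comparison. Ivanchenko, Walters and Wang [1] obtained one by bringing the exact propagator to canonical Lindblad form [2] and deleting the negative decay rates. From spin-boson simulations they concluded that non-Markovianity protects coherence and shifts the equilibrium. However, nothing guarantees that their "conjugate" Markovian dynamics is a good Markovian approximation. The distance to the Markovian set is a natural alternative [3–5], but this set is not convex. Existing convex methods test a single channel [3], test divisibility between two times [6], or fit a generator to each time step [7].

At weak coupling, rigorous upper bounds are known for the error of particular Lindblad equations [8–12], and time-local equations that need not have Lindblad form can be exponentially accurate [13]. Perturbative Lindblad equations face conflicts between thermalization and conservation laws [14,15], and deleting the negative part of the Redfield equation [16] spoils its steady state [17]. Li and Hall [18] argued that a negative rate is generic in the spin-boson model, starting from a closed master equation to which an erratum was later issued [19].

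What is missing, to our knowledge, is a decomposition with a guarantee against *all* Markovian dynamics, together with the size of the best possible remainder. We provide the first in Theorem 1 and the second in Theorem 4. Theorems 2 and 3 show, without perturbation theory, why negative rates are unavoidable and how much error their deletion causes. All results are analytical.

## II. From the exact propagator to the closest Markovian dynamics

### A. Linear map

Let $\rho(t)=\phi_t[\rho(0)]$ be the reduced dynamics of a $d$-state system, where $\phi_t$ is a channel (completely positive and trace-preserving). We set $\hbar=1$ and use the interaction picture of the system Hamiltonian $H_S$. This changes no decay rate or distance.

For superoperators, $\|\cdot\|$ is the diamond norm, which is submultiplicative and equals one on channels. We write $\|X\|_T=\sup_{0\le t\le T}\|X_t\|$. Operators carry the trace norm $\|\cdot\|_1$ and the Hilbert–Schmidt norm $\|\cdot\|_2$. We write $|A\rangle$ for $A$ as a Hilbert–Schmidt vector and $A^\circ$ for its traceless part.

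Take an orthonormal Hermitian basis $\{G_i\}$ with $G_0=\mathbb I/\sqrt d$, and expand $X(\rho)=\sum X_{ij}G_i\rho G_j$. The decoherence matrix $D[X]=\sum_{i,j\ge1}X_{ij}|G_i\rangle\langle G_j|$ is a compression of the unnormalized Choi matrix, so

$$\|D[X]\|_1\le d\,\|X\|. \tag{1}$$

We call $X$ a *generator* if it preserves Hermiticity and annihilates the trace, and a *Lindblad generator* if also $D[X]\ge0$. When $\phi_t$ is invertible, $\Lambda_t=\dot\phi_t\phi_t^{-1}$ has the canonical form [2]

$$\Lambda_t=-i[H(t),\cdot\,]+\sum_k\gamma_k(t)\,\mathcal D[L_k(t)],\qquad \mathcal D[L]\rho=L\rho L^\dagger-\tfrac12\{L^\dagger L,\rho\}. \tag{2}$$

Here $\gamma_k$ and $L_k$ are the eigenvalues and orthonormal eigenvectors of $D[\Lambda_t]$. Put $\gamma_k^\pm=\max(\pm\gamma_k,0)$. The conjugate dynamics $\psi^c_t$ of Ref. [1] is obtained by replacing $\gamma_k$ with $\gamma_k^+$.

A family of channels $\psi_t$ with $\psi_0=\mathrm{id}$ is *Markovian* if, for all $s\le t$, $\psi_t=W\psi_s$ for some channel $W$ [4]. No regularity is assumed. The smallest remainder that any decomposition can achieve is

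$$\delta_T=\inf_{\psi\ \mathrm{Markovian}}\|\phi-\psi\|_T. \tag{3}$$

Markovian families form a compact set under pointwise convergence, so $\delta_\infty=\sup_{T<\infty}\delta_T$.

### B. Path integral formulation

Our model is a multi-state system coupled to finitely many independent thermal harmonic baths through $\sqrt\xi\sum_aA_a\otimes B_a$, with a factorized initial state. The $A_a$ are commuting Hermitian operators of operator norm at most one. This covers the spin-boson and Frenkel exciton models. Any counterterm is included in $H_S$, which is held fixed as $\xi$ varies.

The response functions

$$\alpha_a(t)=\frac1\pi\int_0^\infty d\omega\,j_a(\omega)\Big[\coth\frac{\beta_a\omega}2\cos\omega t-i\sin\omega t\Big] \tag{4}$$

are assumed to satisfy $0<\alpha_a(0)<\infty$, and we put $\bar\alpha=\sum_a|\alpha_a|$. Define the Hermiticity-preserving maps

$$X_a(t)\rho=-i[A_a(t),\rho],\qquad Y_a(t,u)\rho=-i\big(\alpha_a(t-u)A_a(u)\rho-\alpha_a^*(t-u)\rho A_a(u)\big). \tag{5}$$

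Their norms are at most $2$ and $2|\alpha_a(t-u)|$. The Feynman–Vernon formula [20] reads

$$\phi_t=\mathcal T\exp\Big[\xi\sum_a\int_0^tds\int_0^sdu\,X_a(s)Y_a(s,u)\Big], \tag{6}$$

where $\mathcal T$ orders $X_a$ at time $s$ and $Y_a$ at time $u$. The $n$th term is bounded by $(2\xi t^2\sup\bar\alpha)^n/n!$, so the series converges for every $\xi$ and $t$.

Let $\phi_t[Y_1,\dots,Y_k]$ be the same series with system superoperators $Y_j$ inserted at given times $u_j\le t$. The joint system–bath evolution between insertions is unitary, so

$$\|\phi_t[Y_1,\dots,Y_k]\|\le\prod_j\|Y_j\|. \tag{7}$$

For a continuous bath this follows by passing to the limit from finitely many oscillators. Differentiating the series gives

$$\frac d{dt}\phi_t[\cdots]=\xi\sum_aX_a(t)\int_0^tdu\,\phi_t[\cdots,Y_a(t,u)], \tag{8}$$

with the new insertion placed at time $u$. The lowest order defines the Redfield generator

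$$\mathcal R_t=\sum_aX_a(t)\int_0^tY_a(t,u)\,du,\qquad D[\mathcal R_t]=\sum_a|F_a^\circ(t)\rangle\langle A_a^\circ(t)|+\mathrm{h.c.}, \tag{9}$$

where $F_a(t)=\int_0^t\alpha_a(u)A_a(t-u)\,du$.

### C. Extracting the Markovian part from the propagator

Our aim is a Markovian dynamics whose error is comparable to $\delta_T$. In this subsection $T<\infty$, and $\phi_t$ is any continuous family of channels with $\phi_0=\mathrm{id}$ and total variation $0<V<\infty$. The harmonic model is not needed.

Choose a grid $0=t_0<t_1<\dots$ ending at $T$, such that the variation of $\phi$ on each cell is at most $h$. For a budget $b>0$, solve

$$\text{minimize}\quad\max_k\Big\|\phi_{t_k}-\mathrm{id}-\sum_{j\le k}N_j\phi_{t_{j-1}}\Big\|\quad\text{over Lindblad generators }N_j\text{ with }\sum_j\|N_j\|\le b. \tag{10}$$

This is a semidefinite program [21]. It fits the integrated equation of motion, a device known in statistics as integral matching [22], and it contains neither $\dot\phi_t$ nor $\phi_t^{-1}$. Let $\psi^*$ be generated by $M^*_t=N_j/(t_j-t_{j-1})$ on the $j$th cell.

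**Theorem 1.** *(a) For every $b$,*

$$\|\phi-\psi^*\|_T\le(1+b)^2\Big[\inf_M\|\phi-\psi^M\|_T+2h\Big], \tag{11}$$

*where $\psi^M$ runs over the dynamics of Lindblad generators $M_t$ with $\int_0^T\|M_t\|dt\le b$.*

*(b) Suppose that $\|\phi_t^{-1}\|\le\kappa$ on $[0,T]$. Take any $x\ge\kappa V$ and set $b=3x+2\sqrt x$. Then*

$$\delta_T\le\|\phi-\psi^*\|_T\le(1+b)^2\big[(1+\sqrt x)\,\delta_T+2h\big]. \tag{12}$$

The factor in equation (12) has no explicit dependence on $d$, and it tends to one as $x\to0$.

*Proof.* We proceed in three steps.

First, we define the residual

$$E_t[M]=\phi_t-\mathrm{id}-\int_0^tM_s\phi_s\,ds, \tag{13}$$

and let $\eta_b$ be the infimum of $\|E[M]\|_T$ within the budget. The difference $\Delta=\phi-\psi^M$ satisfies $\Delta_t=E_t+\int_0^tM_s\Delta_s\,ds$. Solving this equation gives the exact decomposition

$$\phi_t=\psi^M_t+E_t+\int_0^t\psi^M_{t,s}M_sE_s\,ds, \tag{14}$$

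where $\psi^M_{t,s}$ is the channel that propagates from $s$ to $t$. The two identities imply

$$\frac{\|E[M]\|_T}{1+b}\le\|\phi-\psi^M\|_T\le(1+b)\|E[M]\|_T. \tag{15}$$

Secondly, we account for the grid. Integrating an admissible $M$ over each cell gives a feasible point of (10), so the optimum of (10) is at most $\eta_b+bh$. Conversely, $E_t[M^*]$ differs from the linear interpolation of the expressions in (10) by at most $h+bh$. Hence

$$\|E[M^*]\|_T\le\eta_b+(1+2b)h. \tag{16}$$

Equations (15) and (16) prove (a).

Thirdly, we compare with an arbitrary Markovian family. Suppose that $\|\phi-\psi\|_T\le e$. We may assume $0<e\le V$, because the constant family $\mathrm{id}$ has error at most $V$.

Divide $[0,T]$ into $n=\lceil V/(e\sqrt x)\rceil$ intervals, each carrying variation $V/n$. Denote values at their endpoints by $\phi_{(k)}$ and $\psi_{(k)}$. There are channels $W_k$ with $\psi_{(k)}=W_k\psi_{(k-1)}$. The Kraus form shows that $P_k=W_k-\mathrm{id}$ is a Lindblad generator [23]. Moreover,

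$$P_k\phi_{(k-1)}=W_k(\phi_{(k-1)}-\psi_{(k-1)})+(\psi_{(k)}-\phi_{(k)})+(\phi_{(k)}-\phi_{(k-1)}).$$

Multiplying on the right by $\phi_{(k-1)}^{-1}$ and summing gives

$$\sum_k\|P_k\|\le\kappa(V+2ne)\le\kappa V(3+2/\sqrt x)\le b.$$

Let $M$ spread $P_k$ uniformly over the $k$th interval. If $t$ lies a fraction $\theta$ of the way through that interval, then

$$E_t[M]=\phi_t-\big[(1-\theta)\psi_{(k-1)}+\theta\psi_{(k)}\big]-\int_0^tM_s(\phi_s-\bar\psi_s)\,ds,$$

where $\bar\psi_s$ is the value of $\psi$ at the last endpoint before $s$. On each interval, $\phi$ is within $e+V/n\le(1+\sqrt x)e$ of both endpoint values of $\psi$. Taking the infimum over $e$ yields

$$\eta_b\le(1+b)(1+\sqrt x)\,\delta_T. \tag{17}$$

Equations (15)–(17) prove (b). ∎

## III. Characterization of non-Markovianity

### A. Decay rate measure

We return to the model of Section II B and consider the measure $f(t)=\sum_k\gamma_k^-(t)$ [2].

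Let $\mathcal A_t$ be the commutative algebra generated by $\mathbb I$ and the $A_a(t)$, and let $Q_t$ project onto its orthogonal complement. By equation (8), $\Lambda_t^\dagger(U)=0$ whenever $U$ commutes with $\mathcal A_t$. For such a unitary, equation (2) gives

$$0=\Lambda_t^\dagger(U^\dagger U)-U^\dagger\Lambda_t^\dagger(U)-\Lambda_t^\dagger(U^\dagger)U=\sum_k\gamma_k[U,L_k]^\dagger[U,L_k].$$

We take the trace and average over these unitaries. The average of $ULU^\dagger$ is the orthogonal projection of $L$ onto $\mathcal A_t$. This gives the exact sum rule

$$\sum_k\gamma_k(t)\,\|Q_tL_k(t)\|_2^2=0. \tag{18}$$

Its analogue for a bath attached to one tensor factor is due to Tupkary et al. [15].

**Theorem 2.** *Suppose that the $\alpha_a$ are analytic in a strip about the real axis, as holds for exponentially decaying spectral densities. Suppose also that $[H_S,A_a]\ne0$ for some $a$. Then, for every $\xi>0$, the generator $\Lambda_t$ exists and has a negative rate at all but finitely many times in each bounded interval.*

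*Proof.* If all rates are nonnegative at time $t$, equation (18) forces $Q_tD[\Lambda_t]=0$. We show that this happens only at isolated times.

Rescale the integration variables in (6) by $t$. Each term is then analytic in the strip, and the factorial bound holds on compact subsets. Therefore $\phi_t$ is analytic, and so are $\det\phi_t$ and $(\det\phi_t)Q_tD[\Lambda_t]$.

At short times, (6) gives $\Lambda_t=\xi\mathcal R_t+O(t^3)$. We have $Q_tA_a(t)=0$, while $[H_S,A_a(t)]$ is orthogonal to $\mathcal A_t$. Expanding $A_a(t-u)$ in (9) therefore yields

$$Q_tD[\Lambda_t]=-\frac{i\xi t^2}2\,[H_S,\cdot\,]\circ\sum_a\alpha_a(0)|A_a^\circ\rangle\langle A_a^\circ|+O(t^3). \tag{19}$$

The range of the sum is the span of the $A_a^\circ$, so the leading term is nonzero. Since also $\det\phi_0=1$, neither analytic function vanishes identically. Their zeros are thus locally finite. ∎

The commutator condition is necessary. If it fails, then $\Lambda_t=\xi\mathcal R_t$ exactly, and (9) is positive semidefinite at short times.

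### B. Bloch volume and translation

Define

$$v=\det\phi_t,\qquad C=\|\phi_t(\mathbb I/d)-\mathbb I/d\|_1,\qquad \mathcal N=\int_0^tf(s)\,ds.$$

For a qubit, $v$ is the relative Bloch volume and $C$ is the length of the translation vector. In the simulations of Ref. [1], non-Markovianity showed up in the translation while the volume kept decreasing. The next result shows that any translation forces negative rates, and with them an error in $\psi^c$.

**Theorem 3.** *Let $\phi$ be invertible on $[0,t]$, with $C>0$. At any coupling strength,*

$$\mathcal N\ge\frac{C^2}{8C+16\,d^{-3}\ln(1/v)}, \tag{20}$$

$$\|\phi_t-\psi_t^c\|\ge c_d\,v\,(1-e^{-d\mathcal N}), \tag{21}$$

*where $c_d>0$ depends only on $d$.*

*Proof.* As superoperators, a commutator has trace zero, and $\mathcal D[L_k]$ has trace $-d$ and norm at most two. Hence

$$\ell:=\ln(1/v)=d\int_0^t\sum_k\gamma_k\,ds,\qquad \det\psi_t^c=ve^{-d\mathcal N}.$$

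The determinant is Lipschitz on the compact set of channels, which proves (21). Also $\ell\ge0$, because the eigenvalues of a channel lie in the unit disc.

Write $L_k=p_k+q_k$ with $q_k=Q_sL_k$. Since $p_k\in\mathcal A_s$ is normal,

$$\|[L_k,L_k^\dagger]\|_1=\|[q_k,L_k^\dagger]+[p_k,q_k^\dagger]\|_1\le4\|q_k\|_2.$$

Equation (18) gives $\sum_k\gamma_k^+\|q_k\|_2^2\le f$. By Cauchy–Schwarz, the conjugate generator therefore obeys $\|\Lambda^c_s(\mathbb I)\|_1\le4(f\sum_k\gamma_k^+)^{1/2}$.

Duhamel's formula gives $\|\phi_t-\psi_t^c\|\le2\mathcal N$ and $\psi_t^c(\mathbb I)-\mathbb I=\int_0^t\psi_{t,s}^c\Lambda_s^c(\mathbb I)\,ds$. Applying Cauchy–Schwarz in time, we find

$$C\le2\mathcal N+\frac4d\sqrt{\mathcal N(\mathcal N+\ell/d)}\le4\mathcal N+4\sqrt{\mathcal N\ell/d^3}.$$

If $C\le4\mathcal N$, then (20) is immediate. Otherwise $C^2-8C\mathcal N\le(C-4\mathcal N)^2\le16\mathcal N\ell/d^3$, which is (20). ∎

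### C. Distance measure at weak coupling

We now assume $a_0=\int_0^\infty\bar\alpha<\infty$ and set $\Gamma_{a,t}(\omega)=\int_0^t\alpha_a(u)e^{i\omega u}du$.

Expanding in Bohr frequencies writes $\mathcal R_t$ as a finite sum $\sum_\nu e^{i\nu t}\mathcal R_t^{(\nu)}$. The coefficients are linear in the $\Gamma_{a,t}$ and their conjugates. They have bounded variation on $[0,\infty)$ and lie within $O(\int_t^\infty\bar\alpha)$ of their limits. The limit $\mathcal L=\mathcal R_\infty^{(0)}$ is the Davies generator [8], which has Lindblad form. Integration by parts shows that $S_t=\int_0^t(\mathcal R_s-\mathcal R_s^{(0)})\,ds$ is bounded.

The leading coefficient of $\delta_T$ will be the value of a convex problem that does not involve $\xi$:

$$\mu_T=\inf_m\Big\|K_t-\int_0^tm_s\,ds\Big\|_T,\qquad K_t=\int_0^t\mathcal R_s\,ds,\qquad\mu=\sup_T\mu_T. \tag{22}$$

Here $m$ runs over integrable families of Lindblad generators. Thus the *integrated* decoherence matrix is fitted by an increasing matrix function, whereas Ref. [1] projects its derivative at each instant.

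**Theorem 4.** *The following statements hold as $\xi\to0$. The dynamics $\psi^*$ is that of Theorem 1(b), with $x=V\|\phi^{-1}\|_T$ and $h=o(\xi)$.*

*(a) For fixed $T$, both $\delta_T$ and $\|\phi-\psi^*\|_T$ equal $\xi\mu_T+o(\xi)$. Consequently $\liminf\delta_{T(\xi)}/\xi\ge\mu$ whenever $T(\xi)\to\infty$.*

*(b) Let $|m\rangle,|n\rangle$ be eigenstates of $H_S$ with $\omega=E_n-E_m>0$ and all $\langle m|A_a|n\rangle$ real. If $\xi k_\downarrow$ and $\xi k_\uparrow$ are the golden-rule rates between them, then*

$$\mu\ge\frac{(\sqrt{k_\downarrow}-\sqrt{k_\uparrow})^2}{2d\,\omega}. \tag{23}$$

*(c) If $D[\mathcal L]$ is positive definite, then $\mu<\infty$ and $\delta_{\tau/\xi}=\xi\mu+o(\xi)$ for every $\tau>0$. If in addition $\int_0^\infty u\bar\alpha(u)\,du<\infty$, then $\delta_\infty=\xi\mu+o(\xi)$. If instead $\bar\alpha=O(u^{-2})$, then $\delta_\infty=O(\xi)$.*

*(d) On the window $T=\tau/\xi$, we have $\|\phi-\psi^*\|_T=O(\delta_T+h)\to0$. In contrast, if $\mathcal L(\mathbb I)\ne0$, then $\liminf\|\phi-\psi^c\|_T>0$.*

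The reality condition in (b) holds for real $H_S$ and $A_a$. For a single bath it can always be arranged by a choice of phases.

We need a Born–Markov estimate that allows slowly decaying correlations. Its three parts adapt the arguments of Refs. [10], [13] and [8,11,12], respectively. Put

$$\chi(u)=\min(1,\xi u),\qquad\zeta_p=\int_0^\infty\bar\alpha(u)\chi(u)^p\,du.$$

Then $\zeta_1\to0$, $\xi=O(\zeta_1)$ and $\zeta_1^2\le a_0\zeta_2$.

**Lemma.** *(i) Uniformly in $t$, $\dot\phi_t=\xi\mathcal R_t\phi_t+O(\xi\zeta_1)$.*

*(ii) Uniformly in $t$, $\dot\phi_t=\tilde\Lambda_t\phi_t+O(\xi\zeta_2)$, with generators $\tilde\Lambda_t=\xi\mathcal R_t+O(\xi\zeta_1)$.*

*(iii) For $t\le\tau/\xi$, $\phi_t=e^{\xi t\mathcal L}+O(\zeta_1)$. This holds uniformly for all $t$ if $e^{s\mathcal L}$ relaxes every state to a single stationary state.*

*Proof.* By (7) and (8), an inserted map changes between insertions at a rate at most $4\xi a_0$ times the product of the inserted norms. At an insertion it is multiplied by $Y_j$. For $u_1\le\dots\le u_k\le s\le t$, comparing both terms below with $Y_k\cdots Y_1\phi_{u_1}$ gives

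$$\|\phi_s[Y_1,\dots,Y_k]-Y_k\cdots Y_1\phi_t\|\le\min\{2,\,8\xi a_0(t-u_1)\}\prod_j\|Y_j\|. \tag{24}$$

Substitution into (8) proves (i).

For (ii), consider $\phi_t[Y]-Y\phi_t$ with $Y=Y_a(t,u)$. If $t-u>1/\xi$, we bound it by $2\|Y\|$. Otherwise we write it as $\int_u^t\frac d{ds}(\phi_s[Y]-Y\phi_s)\,ds$ and use (8), which adds an insertion at a time $u'$. We then replace every inserted map by its ordered product times $\phi_t$.

The retained term is a map of norm $O(\|Y\|\chi(t-u))$ acting on $\phi_t$. Since $t-\min(u,u')\le(t-u)+(s-u')$, equation (24) bounds the error by

$$O\big(\|Y\|\,\chi(t-u)\,[\chi(t-u)+\zeta_1]\big).$$

Multiplying by $\xi X_a(t)$, integrating over $u$ and summing over $a$ gives (ii). The retained terms are generators, because all factors preserve Hermiticity and the leftmost is a commutator.

For (iii), write $\dot\phi=\xi\mathcal L\phi+\xi\dot S\phi+r$, where $\|r_t\|=O(\xi\zeta_1+\xi\int_t^\infty\bar\alpha)$. Duhamel's formula and integration by parts give

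$$\phi_t-e^{\xi t\mathcal L}=\xi S_t\phi_t+\int_0^te^{\xi(t-s)\mathcal L}\big(\xi^2\mathcal LS_s\phi_s-\xi S_s\dot\phi_s+r_s\big)ds. \tag{25}$$

Since $\|\dot\phi\|\le4\xi a_0$, this is $O(\zeta_1)$ for $t\le\tau/\xi$. The bracket annihilates the trace. In the relaxing case the semigroup therefore contributes a factor $O(e^{-g\xi(t-s)})$ with $g>0$, and the bound is uniform in $t$. ∎

*Proof of Theorem 4.* (a) For fixed $T$ we have $\phi_t=\mathrm{id}+\xi K_t+O(\xi^2)$. Choosing $M=\xi m$ shows that $\limsup\delta_T/\xi\le\mu_T$.

In Theorem 1, $x=O(\xi)$ and $b=O(\xi^{1/2})$. Hence $E_t[M]=\xi K_t-\int_0^tM_s\,ds+O(\xi^{3/2})$ uniformly over admissible $M$, and $\eta_b\ge\xi\mu_T-O(\xi^{3/2})$. Equations (17) and (12) give the two expansions. The last assertion follows because $\delta_T$ increases with $T$.

(b) We may assume $\mu<\infty$. Label the operators $|m\rangle\langle n|$ and $|n\rangle\langle m|$ by 1 and 2. By (9), $D[\mathcal R_t]_{11}\to k_\downarrow$ and $D[\mathcal R_t]_{22}\to k_\uparrow$ as $t\to\infty$, while

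$$e^{2i\omega t}D[\mathcal R_t]_{12}\to G:=\sum_a\langle m|A_a|n\rangle^2\big[\Gamma_{a,\infty}(\omega)+\Gamma_{a,\infty}(-\omega)^*\big],\qquad\operatorname{Re}G=\frac{k_\downarrow+k_\uparrow}2. \tag{26}$$

Choose $m$ on $[0,T]$ such that $Z_t=K_t-\int_0^tm_s\,ds$ has norm at most $e=\mu+1/T$. By (1), the diagonal entries of $D[Z_t]$ are at most $de$ in modulus, and $|D[Z_t]_{12}|\le de/2$. Thus

$$\int_0^TD[m_t]_{11}dt=k_\downarrow T+o(T),\qquad\int_0^TD[m_t]_{22}dt=k_\uparrow T+o(T).$$

Positivity of $D[m_t]$ and Cauchy–Schwarz give $\int_0^T|D[m_t]_{12}|\,dt\le\sqrt{k_\downarrow k_\uparrow}\,T+o(T)$. On the other hand, integration by parts gives

$$\Big|\int_0^Te^{2i\omega t}D[\mathcal R_t-m_t]_{12}\,dt\Big|\le\frac{de}2(1+2\omega T).$$

Dividing by $T$ and letting $T\to\infty$ yields $|G|-\sqrt{k_\downarrow k_\uparrow}\le d\omega\mu$, which implies (23).

(c) Only the upper bounds remain. There are $t_*$ and $\theta>0$ such that the generator $m^\flat_t$, equal to $\mathcal L$ before $t_*$ and to $\mathcal R_t^{(0)}$ afterwards, satisfies $D[m_t^\flat]\ge\theta$. Since $S_t$ is bounded, so is $K_t-\int_0^tm^\flat$. Hence $\mu<\infty$.

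Fix $0<z<1$. For any finite $T$, choose $m$ with error at most $\mu+z$ in (22). Extend $m$ and $K$ by zero to negative times, and put $\bar m_t=z^{-1}\int_{t-z}^tm_s\,ds$. Because $K$ is $4a_0$-Lipschitz, $\bar m$ has error at most $\mu+z+4a_0z$, and $\|\bar m_t\|\le4a_0+2(\mu+z)/z$. Set

$$\hat m=(1-z)\bar m+zm^\flat,\qquad Z_t=K_t-\int_0^t\hat m_s\,ds.$$

Then $D[\hat m]\ge z\theta$, $\|Z\|_T\le\mu+O(z)$, and $\dot Z$ is bounded, all uniformly in $T$.

Suppose that $\dot\phi=\tilde\Lambda\phi+r$ on $[0,T]$, with generators $\tilde\Lambda=\xi\mathcal R+o(\xi)$. Define

$$M=\big[(\mathrm{id}-\xi Z)\tilde\Lambda-\xi\dot Z\big](\mathrm{id}-\xi Z)^{-1}=\xi\hat m+o(\xi). \tag{27}$$

For small $\xi$, this is a Lindblad generator with $D[M]\ge\xi z\theta/2$. Since $\sum_{i\ge1}\mathcal D[G_i]\rho=\mathbb I\operatorname{Tr}\rho-d\rho$, its propagator contracts trace-annihilating maps at rate at least $d\xi z\theta/2$.

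By construction, $\hat\phi=(\mathrm{id}-\xi Z)\phi$ solves $d\hat\phi/dt=M\hat\phi+(\mathrm{id}-\xi Z)r$ with $\hat\phi_0=\mathrm{id}$. The last term annihilates the trace. Duhamel's formula therefore gives

$$\delta_T\le\|\phi-\hat\phi\|_T+\|\hat\phi-\psi^M\|_T\le\xi\big(\mu+O(z)\big)+\frac{4\|r\|_T}{d\xi z\theta}. \tag{28}$$

For $T=\tau/\xi$, part (iii) of the Lemma bounds $\phi_t^{-1}$. By part (i) we may take $\tilde\Lambda=\Lambda$ and $r=0$. Letting $\xi\to0$ and then $z\to0$ proves the first claim.

For arbitrary $T$, we use part (ii). The last term of (28) is then $O(\zeta_2/z)$, uniformly in $T$. By dominated convergence, $\zeta_2=o(\xi)$ when $\int u\bar\alpha<\infty$. Direct integration gives $\zeta_2=O(\xi)$ when $\bar\alpha=O(u^{-2})$. This proves the other two claims.

(d) On this window $V\le4a_0\tau$, and $\phi_t^{-1}$ is bounded by part (iii) of the Lemma. Hence $x$ is bounded, and (12) applies with $\delta_T=O(\zeta_1)$.

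If $\mathcal L(\mathbb I)\ne0$, choose $s\in(0,\tau]$ with $e^{s\mathcal L}(\mathbb I)\ne\mathbb I$. At $t=s/\xi$, both $v$ and $C$ have positive limits. Theorem 3 then bounds $\|\phi_t-\psi^c_t\|$ away from zero. ∎

## IV. Results and Discussions

We now apply these results to the spin-boson model studied in Ref. [1],

$$H_S=\Omega\sigma_x+\varepsilon\sigma_z,\qquad A=\sigma_z,\qquad\xi j(\omega)=\frac\pi2\xi\omega e^{-\omega/\omega_c}, \tag{29}$$

with $\Omega\ne0$ and $0<\beta<\infty$. Put $\omega_0=2\sqrt{\Omega^2+\varepsilon^2}$ and $w=\Omega^2/(\Omega^2+\varepsilon^2)$.

The response function is analytic for $|\operatorname{Im}t|<1/\omega_c$. By Theorem 2, the negative rates seen in Ref. [1] for three parameter sets occur for every parameter set, at all but isolated times.

Two integrations by parts in (4) give $\bar\alpha=O(t^{-2})$, so $\zeta_1=O(\xi\ln(1/\xi))$. The eigenvalues of $D[\mathcal L]$ are

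$$k_{\downarrow,\uparrow}=wj(\omega_0)\Big[\coth\frac{\beta\omega_0}2\pm1\Big]\qquad\text{and}\qquad\frac{2\pi(1-w)}\beta.$$

Theorem 4(a,b) then gives

$$\liminf_{\xi\to0}\frac{\delta_\infty}\xi\ge\mu\ge\frac\pi4\,w\,e^{-\omega_0/\omega_c}\tanh\frac{\beta\omega_0}4. \tag{30}$$

For the asymmetric system, Theorem 4(c) applies. The smallest possible remainder is $\xi\mu+o(\xi)$ over any fixed number of relaxation times, and it is exactly of order $\xi$ over all times. For the symmetric system, the Lemma gives $\delta_\infty=O(\xi\ln(1/\xi))$.

We next find the limit of the conjugate dynamics. Split $A=A_{\omega_0}+A_{-\omega_0}+A_0$, where $A_\omega$ lowers the energy by $\omega$. Then $\|A_{\pm\omega_0}\|_2^2=w$ and $\|A\|_2^2=2$. At long times, $D[\mathcal R_t]$ approaches the free rotation of $|F\rangle\langle A|+|A\rangle\langle F|$, with $F=\sum_\omega\Gamma_\infty(\omega)A_\omega$.

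Adding a common imaginary constant to the $\Gamma_\infty(\omega)$ leaves this matrix unchanged. We choose the constant so that $\langle A|F\rangle$ is real, and call the shifted values $\tilde\Gamma(\omega)$. With $y=\|F\|_2/\|A\|_2$, we use the splitting of Ref. [16],

$$|F\rangle\langle A|+|A\rangle\langle F|=\frac{|yA+F\rangle\langle yA+F|-|yA-F\rangle\langle yA-F|}{2y}. \tag{31}$$

The two vectors are orthogonal, so deleting the negative rate deletes the second term. That term is nonzero because $k_\downarrow\ne k_\uparrow$.

On the window $t\le\tau/\xi$ we have $\Lambda_t=\xi\mathcal R_t+o(\xi)$, and taking the positive part of a matrix is a Lipschitz operation. The argument of equation (25) thus applies to $\psi^c$. It shows that $\psi^c_{\tau/\xi}$ converges to the semigroup of the time-averaged truncated generator. This generator is $\mathcal L$ plus a nonzero secular dissipator, so coherence decays strictly faster. Its transition rates satisfy

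$$k^c_{\downarrow,\uparrow}=\frac w{2y}\,|y+\tilde\Gamma(\pm\omega_0)|^2,\qquad\frac{k^c_\uparrow}{k^c_\downarrow}\ge\frac1{(1+\sqrt{2/w})^2}. \tag{32}$$

The inequality follows from $\operatorname{Re}\tilde\Gamma(-\omega_0)\ge0$ and $y^2\ge(w/2)|\tilde\Gamma(\omega_0)|^2$. The correct ratio is $e^{-\beta\omega_0}$, whereas the bound in (32) does not depend on temperature.

Table 1 evaluates these formulas at the system and bath parameters of Ref. [1].

**Table 1.** Weak-coupling values for $\Omega=1$, $\beta=5$, $\omega_c=7.5$. Populations are those of the upper eigenstate at $t=\tau/\xi$, with $\xi\to0$ and then $\tau\to\infty$.

| | $\varepsilon=0$ | $\varepsilon=1$ |
|---|---|---|
| Lower bound (30) on $\mu$ | 0.59 | 0.26 |
| Population under $\phi$ and under $\psi^*$ | $4.5\times10^{-5}$ | $7.2\times10^{-7}$ |
| Population under $\psi^c$ | at least 0.146 | at least 0.1 |

Relative to $\psi^c$, the exact dynamics thus has longer-lived coherence and a larger stationary polarization along the energy axis. The $x$ and $z$ components of this polarization correspond to the coherence trapping and the equilibrium shift reported in Ref. [1]. All three differences survive as $\xi\to0$, where a Markovian semigroup reproduces the exact dynamics uniformly in time. In this limit they are produced by the deletion of rates and cannot be attributed to memory.

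## V. Conclusion

In this work, we have shown how to extract from an exact propagator a Markovian dynamics that is within an explicit factor of the best possible one. We have identified the leading weak-coupling size of the unavoidable remainder and bounded it below by golden-rule rates, which limits the accuracy of every Lindblad equation. We have also shown that negative rates persist at every coupling strength, and that deleting them overstates the non-Markovian contribution by a factor that diverges at weak coupling.

Three limitations remain. The factor in Theorem 1(b) grows with $\|\phi_t^{-1}\|$, so it is weak on windows spanning many relaxation times. The constant $\mu$ is given by a convex problem rather than in closed form. For the symmetric spin-boson model, our long-time upper and lower bounds differ by a logarithm.
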